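\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\X}{\mathsf X}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\numberwithin{equation}{section}
\title{The halving conjecture for subspace $2$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
A halving is a partition of the $k$-subspaces of $\F_q^v$ into two subspace
$t$-designs with the same parameters. We prove that, for $t\le2$, a halving
exists whenever the divisibility conditions hold. This is the $q$-analogue of
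Hartman's halving conjecture for $2$-designs. In particular, there is a simple
$2$-$(6,3,(q+1)(q^2+1)/2)_q$ design for every odd $q$, which answers a question
of Braun, Kiermaier, Kohnert and Laue. The basic construction pairs each orbit
of a Singer group with its dual orbit, and splits the self-dual orbits along the
two systems of generators of hyperbolic quadrics.
\end{abstract}

\section{Introduction}\label{sec:introduction}
A $t$-$(v,k,\lambda)_q$ design is a set of $k$-subspaces of $\F_q^v$ such that
every $t$-subspace lies in exactly $\lambda$ of them. A halving
$\LS_q[2](t,k,v)$ is a partition of all the $k$-subspaces into two such designs
with the same $\lambda$. Its parameters are called admissible if they satisfy
the necessary conditions
\begin{equation}\label{eq:admissible}
 \gauss{v-i}{k-i}\equiv0\pmod 2,\qquad 0\le i\le t.
\end{equation}
For background on subspace designs and their large sets, see \cite{BKKL}.

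For designs on sets, Hartman \cite{Hartman} conjectured that every admissible
halving exists, and Ajoodani-Namini \cite{AN} proved this for $t=2$. Much less
is known for subspaces. Halvings $\LS_q[2](2,3,6)$ were found by computer for
$q=3$ by Braun \cite{Braun} and for $q=5$ by Braun, Kiermaier, Kohnert and Laue
\cite{BKKL}. For these two fields, the recursion of \cite{BKKL} then gives all
cases with $k\equiv v-k\equiv3\pmod4$. General existence theorems for subspace
designs and large sets \cite{BaoJi,FLV,KSS} are probabilistic and require $v$
to be large compared with $k$. In \cite[Section~7]{BKKL} it is asked whether
$\LS_q[2](2,3,6)$ has a computer-free construction for every odd $q$, and what
can be said about the halving conjecture for subspaces.

We answer the first question affirmatively and settle the conjecture for
$t=2$. Namely, for $2\le k\le v$, a halving $\LS_q[2](2,k,v)$ exists if and only
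if $q$ is odd and
\[
 \binom vk\equiv\binom{v-1}{k-1}\equiv\binom{v-2}{k-2}\equiv0\pmod2 .
\]
The proof is constructive and uses no computer search. The case $t\ge3$ remains
open.

Our starting point is the construction of symplectic line spreads by Bartoli,
Cossidente, Marino and Pavese \cite{BCMP}. They pass to the orbits of a cyclic
group of multiplications in a field model, exchange reguli with their opposite
reguli, and reach all dimensions by induction. Opposite reguli cover the same
points. Likewise, the two systems of generators of a hyperbolic quadric of rank
at least three cover the same lines; their use as trades appears in \cite{KMP}.
We show that, for $v=2k$, these quadrics account for exactly those Singer orbits
which cannot be cancelled against their duals. Our induction uses the joins of
\cite{BKKL}, and its initial cases are those familiar from designs on sets
\cite{AN,KT}. One family of initial cases, $v=2k+2$ with $k$ a power of two,
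needs a further argument. There we find a solution with fractional weights, and
round it exactly by means of rank-metric codes.

The smallest case also gives perfect two-colourings of the Grassmann graph of
planes of $\PG(5,q)$, which are studied in \cite{DM}. Colour the planes by the
two halves and put $\lambda=(q+1)(q^2+1)/2$. A plane then has
$(q^2+q+1)(\lambda-1)$ neighbours of its own colour and $(q^2+q+1)\lambda$ of
the other colour.

Section~\ref{sec:tools} collects the tools. Section~\ref{sec:construction}
treats the initial cases and then carries out the induction.

\section{Null functions and regulus replacement}\label{sec:tools}
Gaussian coefficients are odd when $q$ is even, and have the parity of the
corresponding binomial coefficients when $q$ is odd. From now on $q$ is odd,
$V=\F_q^v$, $[n]=(q^n-1)/(q-1)$ and $\theta=q^2+q+1$. Dimensions are vector
dimensions; points and lines have dimension $1$ and $2$.

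For a real function $f$ on the $k$-subspaces of $V$, put
$\partial f(T)=\sum_{U\supseteq T}f(U)$. We call $f$ \emph{$t$-null} if
$\partial f(T)=0$ whenever $\dim T\le t$. Every function is $(-1)$-null. If
$t\le k$, double counting shows that it suffices to check $\dim T=t$. Two
functions are \emph{equivalent} if their difference is $2$-null.

A \emph{signing} of a set of $k$-subspaces is a function with values $\pm1$ on
the set and $0$ elsewhere. The set is \emph{$t$-balanced} if it has a $t$-null
signing. Sets of even size are $0$-balanced, and disjoint unions of $t$-balanced
sets are $t$-balanced. Let $\cG(k,m)$ be the set of all $k$-subspaces of a space
of dimension $k+m$. Then $\LS_q[2](t,k,k+m)$ exists if and only if $\cG(k,m)$ is
$t$-balanced. The dual of a halving is a halving of the same strength
\cite[Corollary~19]{KL}, so this property is symmetric in $k$ and $m$.

The following is regulus replacement in arbitrary rank.

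\begin{lemma}\label{lem:quadric}
Let $G$ be a generator of a hyperbolic quadric $\cQ^+(2k-1,q)$. The signing
$U\mapsto(-1)^{\dim(U\cap G)}$ of its generators is $(k-1)$-null.
\end{lemma}
\begin{proof}
The sign distinguishes the two systems of generators, and a totally singular
$(k-1)$-subspace lies in exactly one generator of each system \cite{HT}.
\end{proof}

Let $W\le V$, let $\mathcal A$ be a set of $a$-subspaces of $W$, and let
$\mathcal B$ be a set of $b$-subspaces of $V/W$. Their \emph{join} is
\[
 \mathcal A*\mathcal B=\{U:U\cap W\in\mathcal A,\ (U+W)/W\in\mathcal B\}.
\]
The next statement is a case of \cite[Lemma~4.10]{BKKL}.

\begin{lemma}\label{lem:join}
If $\mathcal A$ is $t_1$-balanced and $\mathcal B$ is $t_2$-balanced, where
$t_1,t_2\ge-1$, then $\mathcal A*\mathcal B$ is $(t_1+t_2+1)$-balanced.
\end{lemma}
\begin{proof}
Write $U_1=U\cap W$ and $U_2=(U+W)/W$, and put $f(U)=f_1(U_1)f_2(U_2)$, where
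$f_1,f_2$ are the given signings. The subspaces $U$ with given $U_1,U_2$
correspond to the linear maps $U_2\to W/U_1$. The condition $T\le U$ requires
$T_1\le U_1$ and $T_2\le U_2$, and then prescribes the map on $T_2$. Hence
\[
 \partial f(T)=q^{(\dim W-a)(b-\dim T_2)}\,\partial f_1(T_1)\,\partial f_2(T_2).
\]
If $\dim T\le t_1+t_2+1$, then $\dim T_1\le t_1$ or $\dim T_2\le t_2$.
\end{proof}

Fix a basis $e_1,\dots,e_v$ of $V$ and put $V_i=\langle e_1,\dots,e_i\rangle$.
The \emph{pivots} $p_1<\dots<p_k$ of a $k$-subspace $U$ are the indices $p$ with
$U\cap V_p\ne U\cap V_{p-1}$. The subspaces with given pivots form a
\emph{cell}, denoted by $p_1\cdots p_k$. Each member has a unique basis
\[
 u_i=e_{p_i}+\sum_{j<p_i,\ j\text{ not a pivot}}a_{ij}e_j,\qquad 1\le i\le k.
\]
Thus the cell is identified with the space of $k\times(v-k)$ matrices whose
$i$-th row is free in its first $p_i-i$ positions and zero elsewhere. Its size
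$q^{\sum(p_i-i)}$ is odd.

We also encode a cell by the binary word with ones at its pivots. Joins with
respect to the $V_i$ then concatenate words. Sorting words by the position of
their $(s+1)$-th zero gives, as in \cite[Theorem~3.19]{BKKL}, the partition
\begin{equation}\label{eq:split}
 \cG(k,m)=\bigcup_{i=0}^k\cG(k-i,s)*0*\cG(i,m-s-1),\qquad 0\le s<m.
\end{equation}

The \emph{profile} of $U$ with respect to $V_{d_1}<\dots<V_{d_r}$ is the vector
$(x_1,\dots,x_r)$, where $x_i=|U\cap V_{d_i}|$. A finitely supported function
$\mu$ on $\mathbb R^r$, whose values we call masses, \emph{annihilates degree
$n$} if $\sum_x\mu(x)P(x)=0$ for every polynomial $P$ of total degree at most
$n$. Writing $\langle s\rangle$ for the unit mass at $s\in\mathbb R$, put
\[
 D_1(s)=\langle q^2s\rangle-(q+1)\langle qs\rangle+q\langle s\rangle,\qquad
 D_2(s)=\langle q^3s\rangle-\theta\langle q^2s\rangle
        +q\theta\langle qs\rangle-q^3\langle s\rangle .
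\]
The sum of $x^j$ against $D_n(s)$ is $s^j\prod_{i=0}^n(q^j-q^i)$, so $D_n(s)$
annihilates degree $n$.

\begin{lemma}\label{lem:profile}
Let $k\ge2$. Suppose that $\mu$ is supported on profiles of $k$-subspaces and
annihilates degree $2$. Distribute each mass $\mu(x)$ equally among the
$k$-subspaces with profile $x$. The resulting function $w$ is $2$-null.
\end{lemma}
\begin{proof}
The stabilizer of the flag preserves $w$ and is transitive on the lines with a
given profile. It therefore suffices to show that $\partial w$ has sum zero on
each such class of lines. This sum is $\sum_Uw(U)n(U)$, where $n(U)$ is the
number of lines of the class in $U$. Put $x_0=1$ and $x_{r+1}=q^k$. A class is
determined by the steps $i\le j$ of the flag at which its lines gain their two
dimensions. Counting bases shows that $n(U)$ equals
\[
 \frac{(x_i-x_{i-1})(x_j-x_{j-1})}{(q-1)(q^2-q)}\quad(i<j),\qquad
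 \frac{(x_i-x_{i-1})(x_i-qx_{i-1})}{(q^2-1)(q^2-q)}\quad(i=j).
\]
Both are polynomials of degree at most $2$ in the profile of $U$.
\end{proof}

For $3\le a\le b$ there is a $b(a-2)$-dimensional space of $a\times b$ matrices
over $\F_q$ whose nonzero members have rank at least $3$ \cite{Delsarte}. The
next lemma applies to a cell the duality between such codes and designs; compare
\cite{Delsarte,ES}.

\begin{lemma}\label{lem:round}
Let $\mathcal C$ be a cell, and assume one of the following.
\begin{enumerate}
\item[(i)] Its free positions contain an $a\times b$ or a $b\times a$ rectangle,
where $3\le a\le b$, and $e=b(a-2)$.
\item[(ii)] It has four rows, with at least $2,2,3,3$ free positions, and $e=2$.
\end{enumerate}
If $w$ is an odd multiple of $q^{-e}$ and $|w|\le1$, then the constant function
$w$ on $\mathcal C$ is equivalent to a signing of $\mathcal C$.
\end{lemma}
\begin{proof}
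There is an $e$-dimensional space $C$ of matrices in $\mathcal C$ such that no
nonzero member agrees, on the free positions, with a matrix of rank at most $2$.
In case (i), place the above code in the rectangle. In case (ii), let $M$ range
over a field of $2\times2$ matrices of order $q^2$. Put $M$ in rows $1,2$ and
columns $1,2$, put the first column of $M$ in rows $3,4$ of column $3$, and put
zeros elsewhere. For $M\ne0$ the first three columns are independent, whatever
the entries outside the free positions.

Let $\kappa:\mathcal C\to C^*$ send $A$ to the functional
$c\mapsto\sum c_{ij}a_{ij}$. The members of $\mathcal C$ through a line
$\langle x,y\rangle$, if there are any, form a coset of
$E=\{A\in\mathcal C:x'A=y'A=0\}$, where $x',y'$ are the rows of pivot
coordinates of $x,y$. A functional vanishing on $E$ is a combination of the
entries of $x'A$ and $y'A$. Its matrix thus agrees on the free positions with a
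matrix of rank at most $2$. Hence $\kappa(E)=C^*$, and each of the $q^e$ fibres
of $\kappa$ contains the fraction $q^{-e}$ of the members of $\mathcal C$
through any line. Give the sign $+1$ to $q^e(1+w)/2$ fibres and $-1$ to the
others.
\end{proof}

Finally, define the \emph{depth}
\[
 \delta(k,m)=\min\Bigl\{i+j:0\le i\le k,\ 0\le j\le m,\
 \tbinom{k+m-i-j}{k-i}\text{ is odd}\Bigr\}.
\]
It is symmetric, and $\delta(k-i,m-j)\ge\delta(k,m)-i-j$.

\begin{lemma}\label{lem:depth}
Let $h$ be a power of two.
\begin{enumerate}
\item[(i)] The depth $\delta(k,m)$ is the least $i$ for which
$\binom{k+m-i}{k-i}$ is odd. Thus \eqref{eq:admissible} means that
$t<\delta(k,v-k)$.
\item[(ii)] If $k,m<h$ and $k+m\ge h-1$, then $\delta(k,m)=k+m-h+1$.
\item[(iii)] If $k<h\le m<2h$, then $\delta(k,m)=\delta(k,m-h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s$ be the least $i$ in (i). Pascal's rule and induction on $j$ show that
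$\binom{k+m-i-j}{k-i}$ is even for $i+j<s$, which proves (i). By Lucas's
theorem, $\binom{a+b}{a}$ is odd exactly when the binary expansions of $a$ and
$b$ have no common one. With (i), this gives (iii). Two numbers below $h$ have a
common one if their sum is at least $h$, and have none if their sum is $h-1$.
This gives (ii).
\end{proof}

\section{A halving of the Grassmannian}\label{sec:construction}

\subsection{Two constructions of strength one}

We first superpose an odd number of pairs of opposite reguli.

\begin{lemma}\label{lem:reguli}
The union of the cells $12,13,24,34$ of $\cG(2,2)$ is $1$-balanced.
\end{lemma}
\begin{proof}
The set consists of the $q+1$ lines of $V_3$ through $V_1$, together with the
lines that meet $V_3$ in a single point different from $V_1$. Split the former
lines into pairs. For a pair $\ell,\ell'$, choose coordinates $(x,y,z,s)$ such
that $\ell$ is $y=s=0$ and $\ell'$ is $x=s=0$. The $q^2$ hyperbolic quadrics
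\[
 zs=xy+a(x+y)s+bs^2,\qquad a,b\in\F_q,
\]
meet $V_3$ in $\ell\cup\ell'$. A line not in $V_3$ that meets
$\ell\setminus V_1$ has equations $y=cs$, $z=\alpha x+\beta s$. It lies on
exactly one of the quadrics, given by $a=\alpha-c$ and $b=\beta-ac$. The same
holds for $\ell'$, and these lines together with $\ell,\ell'$ are all the lines
on the quadrics.

Choose signs $\varepsilon(a,b)$ with sum $1$. On each quadric give the sign
$\varepsilon(a,b)$ to the regulus containing $\ell$ and the other sign to its
opposite regulus. The sum of these functions is a $1$-null signing of the lines
just listed. As the pair varies, these sets of lines partition the given set.
\end{proof}

Now identify $V$ with $F=\F_{q^v}$, on which $F^*$ acts by multiplication. The
stabilizer of a nonzero $k$-subspace $U$ is the multiplicative group of the
subfield $\{c:cU\subseteq U\}=\F_{q^d}$. Since $U$ is a vector space over this
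subfield, $d$ divides both $k$ and $v$.

\begin{lemma}\label{lem:singer}
If $h\ge2$ is a power of two, then $\cG(h,h+1)$ is $1$-balanced.
\end{lemma}
\begin{proof}
As $\gcd(h,2h+1)=1$, every orbit of $F^*$ has the odd length $[2h+1]$ and covers
each point $[h]$ times. Since $\binom{2h+1}{h}$ is even, so is the number of
orbits. Give each sign to half of them.
\end{proof}

\subsection{A cyclic halving for $v=2k$}

Let $F=\F_{q^{2k}}$ and $K=\F_{q^k}$, and let $\Tr$ be the trace from $F$ to
$\F_q$. Denote by $U^\perp$ the orthogonal space of $U$ for the form $\Tr(xy)$.
Since $(aU)^\perp=a^{-1}U^\perp$, the map $\perp$ induces an involution on the
set of $F^*$-orbits of $k$-subspaces. We call its fixed orbits \emph{self-dual}.

\begin{theorem}\label{thm:middle}
If $k\ge3$ is odd, then $\cG(k,k)$ is $2$-balanced.
\end{theorem}
\begin{proof}
A line $\langle x,y\rangle$ lies in $aU$ if and only if
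$a^{-1}\in x^{-1}U\cap y^{-1}U$. Moreover,
\[
 xy\,(x^{-1}U^\perp\cap y^{-1}U^\perp)=yU^\perp\cap xU^\perp
 =(y^{-1}U+x^{-1}U)^\perp .
\]
Because $\dim F=2k$, the last space has the same dimension as
$x^{-1}U\cap y^{-1}U$. Also $U$ and $U^\perp$ have the same stabilizer. Hence
their orbits cover each line equally often. (This is the equality of the distance
distributions of a cyclic orbit code and its dual.) Giving opposite signs to dual
orbits shows that the union of the orbits which are not self-dual is
$2$-balanced.

For $a\in F^*$, let $\cQ_a$ be the nondegenerate quadric $\Tr(ax^2)=0$. A
$k$-subspace $U$ lies on $\cQ_a$ if and only if $aU=U^\perp$. Thus the orbit of
$U$ is self-dual exactly when $U$ lies on some $\cQ_a$. In that case the possible
values of $a$ form a coset of the stabilizer $\F_{q^d}^*$ of $U$, which is
contained in $K^*$ because $d\mid k$. It follows that the sets
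\[
 \mathcal S_{aK^*}=\{U:U\text{ lies on }\cQ_{ac}\text{ for some }c\in K^*\},
 \qquad aK^*\in F^*/K^*,
\]
are pairwise disjoint, and that their union is the union of the self-dual orbits.
It remains to show that each nonempty $\mathcal S_{aK^*}$ is $2$-balanced.

Choose the representative $a$ so that $\cQ_a$ is hyperbolic. The binary
quadratic form $x\mapsto\Tr_{F|K}(ax^2)$ over $K$ has a zero $x_0\ne0$.
Otherwise it would take every value in $K^*$ exactly $q^k+1$ times, and $\cQ_a$
would have $(q^k+1)(q^{k-1}-1)$ nonzero singular vectors, so it would be
elliptic. Therefore $G=x_0K$ is a common generator of all the quadrics
$\cQ_{ac}$, $c\in K^*$.

Let $\gamma$ generate $K^*$ and put $n=[k]$, an odd number. These quadrics are
the $\cQ_{a\gamma^i}$ with $0\le i<n$. By Lemma~\ref{lem:quadric}, the function
\[
 f(U)=(-1)^{\dim(U\cap G)}
 \sum_{\substack{0\le i<n\\ U\subseteq\cQ_{a\gamma^i}}}(-1)^i
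\]
is $2$-null. It vanishes outside $\mathcal S_{aK^*}$. If $U\in\mathcal S_{aK^*}$
has stabilizer $\F_{q^d}^*$, the indices in the sum form an arithmetic
progression with $[d]$ terms and difference $n/[d]$. Both numbers are odd, so
$f(U)=\pm1$. Thus $f$ is the required signing.
\end{proof}

\subsection{The case $k=4$, $v=10$}

One weight needed in this case is not covered by Lemma~\ref{lem:round}, and we
deal with it first.

\begin{lemma}\label{lem:special}
On each of the cells $3678$ and $4678$, the constant function $\theta q^{-5}$ is
equivalent to a signing.
\end{lemma}
\begin{proof}
Put $W=V_5$ and $Y=\langle e_6,e_7,e_8\rangle$. For a point $P$ of $W$, let
$\mathcal C_P$ be the set of $4$-subspaces of $V_8$ that meet $W$ in $P$. Its
members correspond to the linear maps $A:Y\to W/P$. Each of the two cells is a
disjoint union of sets $\bigcup_{j\in\F_q}\mathcal C_{P_j}$, where the $P_j$ are
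the points other than $V_1$ on a line $L$ of $W$ through $V_1$. We sign one such
set.

Let $\bar A:Y\to W/L$ be induced by $A$. Identify both spaces with $\F_{q^3}$
and write $\bar A(y)=a_0y+a_1y^q+a_2y^{q^2}$. Call $\Tr_{q^3|q}(a_1)$ the
\emph{level} of $A$. It is the trace of the composite of $\bar A$ with
$y\mapsto y^{q^2}$, so it is a functional whose matrix has rank $3$. All
$3\times4$ matrices of rank $3$ are related by changes of bases. Hence this
matrix belongs to a $4$-dimensional space whose nonzero members have rank $3$. As
in the proof of Lemma~\ref{lem:round}, each level of $\mathcal C_{P_j}$ therefore
splits into $q^3$ \emph{fibres}, each containing the fraction $q^{-4}$ of the
members of $\mathcal C_{P_j}$ through any line.

Choose signs $g(a_1,a_2)$ whose sum over the $q^5$ pairs of each level is $q$.
For $j\ne0$, sign level $j$ of $\mathcal C_{P_j}$ by $g$, and give its remaining
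$(q-1)q^3$ fibres signs with sum $q+1$. On $\mathcal C_{P_0}$, sign all nonzero
levels by $-g$, and give the $q^3$ fibres of level zero signs with sum $q+2$.

A line in one of these subspaces either meets $W$ in some $P_j$ or misses $W$.
A line of the first kind prescribes $A\in\mathcal C_{P_j}$ on a point of $Y$,
which leaves $(a_1,a_2)$ uniformly distributed. For $j\ne0$ and $j=0$
respectively, the average sign of the subspaces through it is
\[
 q^{-5}+(q+1)q^{-4}=\theta q^{-5},\qquad
 -(q-1)q^{-5}+(q+2)q^{-4}=\theta q^{-5}.
\]
A line of the second kind lies in $q^4$ members of every $\mathcal C_{P_j}$. It
prescribes $\bar A$ on a line of $Y$, independently of $j$, and each such
$\bar A$ occurs for $q$ of these members. The contributions of $g$ and $-g$
therefore cancel, and the average sign is
$q^{-1}\bigl((q-1)(q+1)+q+2\bigr)q^{-4}=\theta q^{-5}$.
\end{proof}

\begin{theorem}\label{thm:ten}
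The set $\cG(4,6)$ is $2$-balanced.
\end{theorem}
\begin{proof}
Write $\X$ for the index $10$ and $[a,b]_j$ for the family of $j$-subsets of
$\{a,\dots,b\}$. A product of families denotes all unions of one member from each
factor. Consider the following families of pivot sets, identified with the
corresponding unions of cells:
\[
\begin{array}{ll}
 E_1=\{1\}\cdot[2,7]_3, & E_5=\{1\}\cdot[2,6]_2\cdot\{8,9\},\\
 E_2=\{2\}\cdot[3,8]_3, & E_6=\{12,13,14,15\}\cdot\{78,79,8\X,9\X\},\\
 E_3=[2,7]_3\cdot\{9\}, & E_7=[2,6]_2\cdot\{8\X,9\X\},\\
 E_4=[1,6]_3\cdot\{\X\},\qquad & E_8=[1,5]_2\cdot\{89,7\X\}.
\end{array}
\]
All are $2$-balanced by Lemma~\ref{lem:join}. Indeed, the first four have a
factor $\cG(3,3)$, to which Theorem~\ref{thm:middle} applies. Each of the others
has a factor that is $1$-balanced by Lemma~\ref{lem:singer} or
Lemma~\ref{lem:reguli}, and another factor with an even number of cells. Put
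\[
\begin{gathered}
 \cR_1=[3,8]_4,\qquad \cR_2=\{1\}\cdot[6,\X]_3\ \cup\ [6,\X]_4,\\
 \cR_3=\{2,3,4,5\}\cdot\{67\X,689,789,78\X,79\X,89\X\}.
\end{gathered}
\]
The eleven families have $7\cdot20+16+15+15+24=\binom{10}4$ members in total.
Every pivot set $p_1p_2p_3p_4$ occurs in one of them, according to the table
\[
\begin{array}{l|l}
 p_4\le8 & E_1,E_2,E_5,E_6,\cR_1,\cR_2\\
 p_4=9,\ p_3\le7 & E_3,E_5,E_6,\cR_2\\
 p_4=\X,\ p_3\le6 & E_4\\
 p_3p_4\in\{89,7\X\} & E_8,\cR_2,\cR_3\\
 p_3p_4\in\{8\X,9\X\} & E_6,E_7,\cR_2,\cR_3.
\end{array}
\]
So they partition $\cG(4,6)$. It remains to construct a $2$-null function on
$\cR=\cR_1\cup\cR_2\cup\cR_3$ that is equivalent to a signing of $\cR$.

Take profiles with respect to $V_1,V_2,V_5,V_8$. Place the masses
$q^8\theta D_2(1)$ on the points $(1,1,y,q^4)$, with $y$ as the variable. Place
$q^{11}\theta D_1(q^2)$ on the points $(1,1,1,u)$, and its negative on the points
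$(q,q,q,u)$. The total annihilates degree $2$, because $P(1,1,1,u)-P(q,q,q,u)$
has degree at most $1$ when $P$ has degree at most $2$. The two masses at
$(1,1,1,q^4)$ cancel. The remaining eight points are exactly the profiles of the
members of $\cR_1\cup\cR_2$. Lemma~\ref{lem:profile} gives the following $2$-null
function $w_0$.
\[
\begin{array}{c|c|c|c}
 \log_q(\text{profile})&\text{mass}&\text{number of subspaces}&w_0\\ \hline
 (0,0,3,4)&q^8\theta&q^8\theta&1\\
 (0,0,2,4)&-q^8\theta^2&q^{10}\theta^2&-q^{-2}\\
 (0,0,1,4)&q^9\theta^2&q^{14}\theta&\theta q^{-5}\\
 (0,0,0,3)&-q^{11}\theta(q+1)&q^{20}(q+1)&-\theta q^{-9}\\
 (0,0,0,2)&q^{12}\theta&q^{22}\theta&q^{-10}\\
 (1,1,1,4)&-q^{11}\theta&q^{12}&-\theta q^{-1}\\
 (1,1,1,3)&q^{11}\theta(q+1)&q^{13}\theta(q+1)&q^{-2}\\
 (1,1,1,2)&-q^{12}\theta&q^{16}\theta&-q^{-4}
\end{array}
\]

We must still reduce the value on the cell $1678$ and give weights to $\cR_3$.
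Both corrections take place on the cells $x\pi$, where $1\le x\le5$ and
$\pi\in[6,\X]_3$. Such a cell has $q^{11+x+d(\pi)}$ members. The values of $d$,
and of two functions $\nu_1,\nu_2$, are as follows.
\[
\begin{array}{c|cccccccccc}
 \pi&678&679&67\X&689&68\X&69\X&789&78\X&79\X&89\X\\ \hline
 d&0&1&2&2&3&4&3&4&5&6\\
 \nu_1&1&0&-1&0&0&0&-1&1-q&q&0\\
 \nu_2&0&0&-1&1&0&0&-1&1&q&-q
\end{array}
\]
Let $\rho(p,\pi)\in\{1,2,3\}$ be the position of $p$ in $\pi$. The table gives
\[
 \sum_\pi\nu_i(\pi)=0,\qquad
 \sum_{\pi\ni p}\nu_i(\pi)q^{\rho(p,\pi)}=0\qquad(i=1,2,\ \ 6\le p\le10).
\]
Now take profiles with respect to the full flag. On the cell $x\pi$, the first
five coordinates depend only on $x$, and the fifth is $q$. For $p\ge6$, the
$p$-th coordinate exceeds the preceding one by $(q-1)q^{\rho(p,\pi)}$ if
$p\in\pi$, and equals it otherwise. Hence $\nu_i$ annihilates degree $1$ in the
last five coordinates. The masses $c(x)\nu_i(\pi)$ therefore annihilate degree
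$2$ whenever $\sum_xc(x)=0$. Put
\[
 c_1=(q+1)q^{12}\,(1,0,0,0,-1),\qquad c_2=q^{15}\,(0,1,-1,q,-q).
\]
Let $w$ be obtained from $w_0$ by adding the constant
\[
 q^{-11-x-d(\pi)}\bigl(c_1(x)\nu_1(\pi)+c_2(x)\nu_2(\pi)\bigr)
\]
on each cell $x\pi$. Then $w$ is supported on $\cR$, and it is $2$-null by
Lemma~\ref{lem:profile}.

On the cells $1\pi$ and $2\pi$, with $\pi$ ordered as above, the values of $w$
are
\[
\begin{array}{c|cccccccccc}
 1\pi&-q^{-1}&q^{-2}&-q^{-1}&q^{-2}&q^{-2}&-q^{-4}&-q^{-3}&q^{-4}&q^{-3}&-q^{-4}\\
 2\pi&0&0&-1&1&0&0&-q^{-1}&q^{-2}&q^{-2}&-q^{-3}.
\end{array}
\]
On the other cells of $\cR_3$ we have
\[
 w(4\pi)=-w(3\pi)=q^{-1}w(2\pi),\qquad
 w(5\pi)=-q^{-2}w(2\pi)-(q+1)q^{-4-d(\pi)}\nu_1(\pi).
\]
Finally $w(5678)=q^{-5}$, and $w=w_0$ on the rest of $\cR$. In particular
$|w|\le1$. On every cell of $\cR$, the function $w$ is equivalent to a signing,
for the following reasons.
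\begin{itemize}
\item On $3456$, $3457$ and $3458$ it equals $1$.
\item On the cells in $[3,5]_2\cdot[6,8]_2$ it equals $-q^{-2}$, and
Lemma~\ref{lem:round}(ii) applies.
\item On $3678$ and $4678$, Lemma~\ref{lem:special} applies.
\item On the other cells $x\pi$ of $\cR$ with $x\le4$ it is an odd multiple of
$q^{-4}$. Use Lemma~\ref{lem:round}(i) with a $3\times4$ rectangle.
\item On the cells $5\pi$ of $\cR$ it is an odd multiple of $q^{-8}$, since
$q+1$ is even. Use a $4\times4$ rectangle.
\item On the cells in $[6,\X]_4$ it is an odd multiple of $q^{-10}$. Use a
$4\times5$ rectangle.
\end{itemize}
Together these signings form a $2$-null signing of $\cR$.
\end{proof}

\subsection{Higher dimensions}

Let $H(v)$ be the statement that $\cG(k,m)$ is $t$-balanced whenever $k+m<v$,
$t\le2$ and $t<\delta(k,m)$. Assume $H(v)$ and let $t\le2$. By
Lemma~\ref{lem:join}, a join of Grassmannians of spaces of dimension less than
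$v$ is then $t$-balanced as soon as their depths have sum greater than $t$.

\begin{theorem}\label{thm:extension}
Let $h\ge8$ be a power of two. If $H(2h+2)$ holds, then $\cG(h,h+2)$ is
$2$-balanced.
\end{theorem}
\begin{proof}
By \eqref{eq:split} with $s=h-1$, the set is partitioned into the joins
$\cG(h-i,h-1)*0*\cG(i,2)$, $0\le i\le h$. Lemma~\ref{lem:depth}(ii) gives
$\delta(h-i,h-1)=h-i$ for $i\ge1$, together with $\delta(h-2,2)=1$ and
$\delta(h-1,2)=2$. So the parts with $1\le i\le h-1$ are $2$-balanced.

From the part with $i=0$ remove the sets
\[
 0^j*1*\cG(h-1,h-1-j)*0^3,\qquad 0\le j\le h-4.
\]
These are $2$-balanced, since $\delta(h-1,h-1-j)=h-1-j\ge3$. We are left with
\[
 \cR=\bigl(0^{h-3}*\cG(h,2)*0^3\bigr)\ \cup\ \bigl(0^h*\cG(h,2)\bigr).
\]
With respect to $V_{h-3},V_h,V_{2h-1}$, this is the set of subspaces with profile
$(1,q^a,q^h)$ or $(1,1,q^{h-a})$, where $1\le a\le3$. These classes have
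\[
 q^{h(h-3)+(3-a)(h-a)}\gauss3a\gauss{h-1}{a-1}
 \qquad\text{and}\qquad
 q^{h^2+a(a-1)}\gauss3a\gauss{h-1}{a-1}
\]
members, respectively.

Place $D_2(1)$ on the points $(1,y,q^h)$ and $q^3D_2(q^{h-3})$ on the points
$(1,1,u)$. The two masses at $(1,1,q^h)$ cancel, and the others lie on the six
profiles above. Put $b=[h-2]/[2]$ and $c=b\,[h-1]=\gauss{h-1}2$. Both are odd
integers, because $4\mid h$. Multiply all masses by $c\,q^{h(h-3)}$.
Lemma~\ref{lem:profile} gives a $2$-null function on $\cR$ with the values
\[
\begin{array}{c|ccc}
 &a=1&a=2&a=3\\ \hline
 (1,q^a,q^h)&c\,q^{3-2h}&-b\,q^{2-h}&1\\
 (1,1,q^{h-a})&-c\,q^{3-3h}&b\,q^{2-3h}&-q^{-3h}.
\end{array}
\]
They are odd multiples of $q^{-3h}$. Their absolute values are at most $1$, since
$b<q^{h-2}$ and $c<q^{2h-3}$. The free positions of every cell of $\cR$ contain
an $h\times(h-3)$ rectangle, and $h(h-5)\ge3h$. By Lemma~\ref{lem:round}(i), the
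function is equivalent to a signing of $\cR$.
\end{proof}

All the initial cases are now available.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, let $0\le t\le2$ and let $t\le k\le v$. A halving
$\LS_q[2](t,k,v)$ exists if and only if \eqref{eq:admissible} holds, that is, if
and only if $q$ is odd and $\binom{v-i}{k-i}$ is even for $0\le i\le t$.
\end{theorem}
\begin{proof}
The two halves of a halving contain equally many of the $k$-subspaces through any
subspace of dimension at most $t$. Hence \eqref{eq:admissible} is necessary.

For sufficiency, let $q$ be odd and put $m=v-k$. By Lemma~\ref{lem:depth}(i), we
must show that $\cG(k,m)$ is $t$-balanced for $t\le2$ and $t<\delta(k,m)$. We use
induction on $v$, so that $H(v)$ holds. There is nothing to prove if the depth is
zero, and by duality we may assume $1\le k\le m$. Let $h$ be the power of two
with $h\le m<2h$.

Suppose that $k<h$. Apply \eqref{eq:split} with $s=m-h$. By
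Lemma~\ref{lem:depth}, the depths in the $i$-th part satisfy
\[
 \delta(k-i,m-h)+\delta(i,h-1)\ge\bigl(\delta(k,m-h)-i\bigr)+i=\delta(k,m)>t.
\]
So every part is $t$-balanced.

Suppose that $k\ge h$. Then $\delta(k,m)=k+m-2h+1$, by
Lemma~\ref{lem:depth}(ii) applied with $2h$. If this is at least $4$, then
$\delta(k-1,m)$ and $\delta(k,m-1)$ are at least $3$. In that case both parts of
\[
 \cG(k,m)=\bigl(\cG(k-1,m)*1\bigr)\cup\bigl(\cG(k,m-1)*0\bigr)
\]
are $2$-balanced. Four cases remain.
\begin{itemize}
\item $(k,m)=(h,h)$. The depth is $1$, and $\cG(h,h)$ has even size.
\item $(k,m)=(h,h+1)$ with $h\ge2$. The depth is $2$, and
Lemma~\ref{lem:singer} applies.
\item $(k,m)=(h+1,h+1)$ with $h\ge2$. Theorem~\ref{thm:middle} applies.
\item $(k,m)=(h,h+2)$ with $h\ge4$. Theorem~\ref{thm:ten} or
Theorem~\ref{thm:extension} applies.
\end{itemize}
So $\cG(k,m)$ is $t$-balanced in every case.
\end{proof}

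Taking one half of a halving, we obtain the following designs.

\begin{corollary}\label{cor:designs}
Let $q$ be odd, let $2\le k\le v$, and suppose that $\binom vk$,
$\binom{v-1}{k-1}$ and $\binom{v-2}{k-2}$ are even. Then there is a simple
$2$-$\bigl(v,k,\frac12\gauss{v-2}{k-2}\bigr)_q$ design. In particular, a simple
$2$-$\bigl(6,3,\frac12(q+1)(q^2+1)\bigr)_q$ design exists for every odd prime
power $q$.
\end{corollary}

\end{document}
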